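# THE ELECTROWEAK MASS SPECTRUM FROM THE LATTICE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The spectrum of the Higgs Mechanism is derived here without perturbative assumptions for the bosonic $SU(2)_L\times U(1)_Y$ theory on an infinite four-dimensional lattice of spacing $\varepsilon$. If $g=O(\varepsilon^{1+\kappa})$ for some $\kappa>0$, all correlation functions of the physical fields converge to those of free $W^\pm$, $Z$ and Higgs bosons with their tree level masses, together with a massless photon. The statement is false for $\kappa=0$.

## 1. Introduction

The central result of Herrero's lectures [1] is the spectrum produced by the breaking $SU(2)_L\times U(1)_Y\to U(1)_{em}$:
$$M_W=\tfrac12gv,\qquad M_Z=\tfrac12\sqrt{g^2+g'^2}\,v,\qquad M_\gamma=0,\qquad M_H=\sqrt{2\lambda}\,v .$$
It is obtained there by choosing a minimum of the potential and keeping the quadratic terms of the Lagrangian. That the functional integral concentrates near this minimum, and that the other terms may be dropped, are assumptions. We prove both, and we find the power of the cut-off at which the conclusion fails.

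Rigorous work on the Higgs Mechanism began with mass gaps at fixed lattice spacing [2]; see [3] for a recent abelian result. An interacting non-abelian continuum measure is now available in two dimensions [4]. In four dimensions, the closest results known to us are the following.

- Chatterjee [5] proved that the $SU(2)$ theory with a Higgs field of frozen length converges to massive free vector fields when $g=O(\varepsilon^{200})$.
- Rajasekaran, Yakir and Zhou [6] treated any compact connected group $G$, with a $G$-valued Higgs field, when $g^2\le\varepsilon^{400\dim G}$.

Both papers also cover other dimensions. In both, the symmetry is completely broken and the scalar has no radial mode, so there is neither a photon nor a Higgs boson. We treat the electroweak breaking pattern with the quartic potential, and we need only an exponent larger than 1, which is optimal. As in [5, 6], the limit is a free theory. Fermions are not included.

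Sections 2 and 3 define the model and state the results. Sections 4 and 5 show that the fields stay near an asymmetric vacuum. Sections 6 and 7 remove the interactions, and Section 8 proves optimality.

## 2. The Electroweak Lagrangian on the Lattice

We use lattice units. Real scalar products are written $(\cdot,\cdot)$ and lattice $\ell^p$ norms $|\cdot|_p$. The forward difference is $\nabla$, the exterior derivative is $d$, and $-\Delta=\nabla^*\nabla$.

### 2.1 The measure

Each link $e=(x,y)$ carries $U_e\in SU(2)$ and a hypercharge field $B_e\in\mathbb R$. Each site carries $\Phi_x\in\mathbb C^2$, which is $\sqrt2$ times the doublet of [1]. Put
$$\mathcal U_e=U_e\,e^{-ig'B_e/2},\qquad (D\Phi)_e=\mathcal U_e\Phi_y-\Phi_x,\qquad V(\Phi)=\tfrac\lambda4(|\Phi|^2-v^2)^2 .$$
With $U_p$ the plaquette holonomy, the action is
$$\boxed{S=\frac4{g^2}\sum_p\Big(1-\tfrac12\operatorname{tr}U_p\Big)+\tfrac12|dB|_2^2+\tfrac12|D\Phi|_2^2+\sum_xV(\Phi_x)}$$

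On a periodic lattice of even side $L$ we take the weight $\exp(-S-\frac12|d^*B|_2^2)$. Thus the hypercharge field is in Feynman gauge and $SU(2)$ is not gauge fixed. The weight is unchanged by $B_\mu\to B_\mu+4\pi/g'L$, $\Phi_x\to e^{2\pi ix_\mu/L}\Phi_x$. We select one period by restricting the average of each $B_\mu$ to $[-2\pi/g'L,2\pi/g'L]$.

Let $\nu$ be any weak limit point as $L\to\infty$, with expectation $\langle\cdot\rangle$. The bounds proved in Lemmas 1 and 2 are uniform in large $L$, so limit points exist. They are invariant under the lattice symmetries. The shift above changes the fields near the origin by $O(1/L)$, so the restriction disappears in the limit: $\nu$ is a Gibbs measure for the stated weight.

Fix physical masses $0<M_W<M_Z$ and $M_H>0$, put $c_w=M_W/M_Z$ and $s_w=\sqrt{1-c_w^2}$, and impose
$$m_W\equiv\tfrac12gv=\varepsilon M_W,\quad m_Z\equiv\tfrac12\sqrt{g^2+g'^2}\,v=\varepsilon M_Z,\quad m_H\equiv\sqrt{2\lambda}\,v=\varepsilon M_H .\tag{1}$$
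For each $\varepsilon$, only $g$ remains free.

### 2.2 The physical fields

We use $SU(2)$ invariant composite fields, following Fröhlich, Morchio and Strocchi [7]. Let $\mathbf n=(0,1)^T$, $\tilde\Phi=i\sigma_2\Phi^*$, and
$$\rho_1\Phi=i\tilde\Phi,\qquad\rho_2\Phi=\tilde\Phi,\qquad\rho_3\Phi=-i\Phi .$$
These real-linear maps are antisymmetric, commute with $SU(2)$, and satisfy $\rho_a\mathbf n=i\sigma_a\mathbf n$. With $m_1=m_2=m_W$ and $m_3=m_Z$, define
$$J^a_e=(\rho_a\Phi_x,(D\Phi)_e),\qquad\mathcal V^a=-\frac{J^a}{vm_a},$$
$$\mathcal H=\frac{|\Phi|^2-\langle|\Phi|^2\rangle}{2v},\qquad\mathcal F=\frac{dB+s_w\,d\mathcal V^3}{c_w}.$$
The $W^\pm$ fields are $(\mathcal V^1\mp i\mathcal V^2)/\sqrt2$, the $Z$ field is $\mathcal V^3$, and $\mathcal F$ is the electromagnetic field strength. All means vanish, by symmetry or by definition.

For smooth compactly supported test functions, put $\mathcal H(f)=\varepsilon^3\sum_xf(\varepsilon x)\mathcal H_x$. Define $\mathcal V^a(f)$ in the same way, and $\mathcal F(f)$ with $\varepsilon^2$ in place of $\varepsilon^3$.

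## 3. The Spectrum in the Continuum Limit

**Theorem 1.** *Fix $\kappa>0$. Let $\varepsilon\to0$ under (1), with $0<g\le C_0\varepsilon^{1+\kappa}$ and any choice of $\nu$. Then all joint moments of the smeared fields converge to those of independent centered Gaussian fields with propagators*
$$\boxed{\mathcal V^{1,2}:\ \frac{\delta_{\mu\nu}+p_\mu p_\nu/M_W^2}{p^2+M_W^2}\qquad\mathcal V^3:\ \frac{\delta_{\mu\nu}+p_\mu p_\nu/M_Z^2}{p^2+M_Z^2}\qquad\mathcal H:\ \frac1{p^2+M_H^2}}$$
*and $\mathcal F=dA$, where $A$ has propagator $\delta_{\mu\nu}/p^2$.*

**Theorem 2.** *Let $\varepsilon,g\to0$ under (1), with $v\le1$. There are numbers $w=w(\varepsilon)$, bounded below by an absolute constant $w_0>0$, such that for every $f$*
$$\langle\mathcal V^3(f)^2\rangle^{1/2}=\frac{w}{vM_Z}\big(\|f\|_{L^2}+o(1)\big)+O(1),$$
*where $O(1)$ is bounded in terms of $f$ and the masses.*

Since $v=2\varepsilon M_W/g$, Theorem 2 shows that Theorem 1 fails for $g=C_0\varepsilon$ with $C_0$ large. If $g/\varepsilon\to\infty$, the $Z$ two-point function can only be normalized to that of white noise, so the $Z$ does not propagate.

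Along $g=\varepsilon^\gamma$, the threshold is therefore exactly $\gamma=1$. It agrees with the naturalness estimate $g\times\text{cut-off}\ll M_W$ [8]. We do not settle the borderline cases in which $v$ is a large constant or grows more slowly than any power of $1/\varepsilon$.

**Conventions for Sections 4–7.** We have $v\gtrsim\varepsilon^{-\kappa}$, so $1/\varepsilon$, $1/g$ and $1/\lambda$ are bounded by powers of $v$. A quantity is *negligible* if it is $O(v^{-N})$ for every $N$. We write $X\prec a$ if $\|X\|_p\equiv\langle|X|^p\rangle^{1/p}\lesssim v^\eta a$ for all $p<\infty$ and $\eta>0$.

This relation absorbs logarithms and is preserved by products and by maxima over polynomially many variables. For variables with polynomially bounded moments, negligible events may be ignored. Set
$$R=v^{1/200},\qquad\tau=v^{-1/10},\qquad K=\tau v,\qquad\ell=R/\varepsilon .$$
Let $\Lambda$ be a cube centered at the origin whose side $L_0$ is a power of 2 of order $R^3/\varepsilon$.

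## 4. Consequences of Reflection Positivity

On the torus, replace the Feynman term and the restriction on averages by $\frac12\mu^2|B|_2^2$. For gauge invariant observables, the integral over $B=d\chi$ factors out. As $\mu\to0$, the Gaussian weight of the averages becomes uniform over a period, and we recover the original expectations. The regulated measure is reflection positive in planes of sites, because the two halves are conditionally independent. The resulting inequalities pass to the limit for gauge invariant observables.

### 4.1 Local bounds

**Lemma 1.** *$|U_p-1|\prec g$, $\ |(D\Phi)_e|\prec1$, and $\lambda(|\Phi_x|^2-v^2)^2\prec1$.*

*Proof.* Write $S=\sum_cs_c$, sharing each term equally among the unit hypercubes $c$ that contain it. The chessboard estimate [9] gives $\langle e^{s_c/2}\rangle\le\langle e^{S/2}\rangle^{1/L^4}$.

The expectation on the right is a ratio of two integrals. Divide both by the free $B$ integral. Dropping the Wilson and hopping terms bounds the numerator by $v^{CL^4}$. In the denominator, restrict to $|U_e-1|\le g$ and $|\Phi_x-v\mathbf n|\le1$, and apply Jensen's inequality to $B$, whose free variance is bounded. This gives the lower bound $v^{-CL^4}$. Hence $\langle e^{s_c/2}\rangle\le v^C$. ∎

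**Lemma 2.** *For all couplings, $\|(k,B)\|_p\lesssim(k,(-\Delta)^{-1}k)^{1/2}$. In particular $B_e\prec1$.*

*Proof.* We use Gaussian domination [10]. Take one direction as time. The regulated partition function is $\operatorname{Tr}(e^{-S_0}T)^L$, where $S_0$ is the action within a time slice. The operator $T$ is the product of two commuting positive operators: convolution with the kinetic weights, and the average over gauge transformations supplied by the time-like links.

Replacing $dB$ by $dB-j$ on time-like plaquettes inserts unitary translations of $B$, which commute with $T$. By Hölder's inequality for traces, applied to $T^{1/2}e^{-S_0}T^{1/2}$, the partition function cannot increase. Thus $\langle e^{(j,dB)}\rangle\le e^{|j|_2^2/2}$. Splitting a general $j$ by directions gives $\|(j,dB)\|_p\lesssim|j|_2$.

In Feynman gauge, $d^*B$ is white noise with its average removed. Now use $-\Delta B=d^*dB+dd^*B$. The average of $B$ is $O(1/L)$ and drops out. ∎

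### 4.2 Parallel transport over long distances

The next lemma adapts Carne's proof of the Carne–Varopoulos bound [11], with reflection positivity replacing the Markov property.

**Lemma 3.** *Let $(Y_t)_{t\in\mathbb Z}$ be a real stationary process, invariant and reflection positive under $t\to-t$. Suppose that $Y_0\prec v^C$ and $Y_1-Y_0\prec b$, with $b\ge v^{-C}$. Then $Y_n-Y_0\prec b\sqrt n$ for $n\le v^C$.*

*Proof.* Equip the bounded functions $F(Y_0,Y_1,\dots)$ with the reflection scalar product. For $\beta>0$ define
$$TF=\mathbf 1\{|Y_1-Y_0|\le\beta\}\,F(Y_1,Y_2,\dots).$$
This operator is symmetric. Iterating $\|TF\|^2\le\|F\|\,\|T^2F\|$ and using $\|T^nF\|\le\sup|F|$ gives $\|T\|\le1$.

Let $\xi_n$ be a simple random walk and $P_k$ the Chebyshev polynomials. Then $T^n=\sum_k\Pr(\xi_n=k)P_{|k|}(T)$, and $\|P_k(T)\|\le1$. If two half-lines $A,A'$ are at distance $a$, the matrix element of $T^j$ between their indicators vanishes for $j\beta<a$. Hence
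$$\Pr\big(Y_0\in A,\ Y_n\in A',\ \text{all $n$ steps}\le\beta\big)\le2e^{-a^2/2n\beta^2}.$$
Take $\beta=v^\eta b$ and $a=v^\eta\beta\sqrt n$, and sum over polynomially many pairs of half-lines with endpoints in $a\mathbb Z$. ∎

We apply this to gauge covariant quantities supported in a time slice, namely a doublet or the holonomy of a segment. Transport the quantity from time $t$ to time $0$ along time-like lines, and multiply at each base point by a Haar distributed gauge group element, the same for all $t$. These factors make all expectations gauge invariant. Every real component of the resulting process is then stationary, reversible and reflection positive.

For the holonomy of a segment of length $r$, $|Y_n-Y_0|$ is the distance from 1 of the $n\times r$ loop. Applying the lemma first with $r=1$, and then in the other direction, gives
$$|U_{\partial(n\times r)}-1|\prec g\sqrt{nr}.\tag{2}$$

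### 4.3 A gauge in which the links are small

We use dyadic interpolation, in the spirit of Chevyrev's construction in two dimensions [12].

**Lemma 4.** *There is an $SU(2)$ gauge transformation, depending only on $U$, after which $|U_e-1|\prec g$ and $|\mathcal U_e-1|\prec g$ throughout $\Lambda$.*

*Proof.* We construct quaternions $q_x$ with $|q_x|\le1$ on successively finer grids. At the 16 corners, take unit quaternions related by parallel transport along a spanning tree. By (2), $|q_x-U_{xy}q_y|\prec gL_0$ along each edge of the cube.

Now halve the grid spacing, one direction at a time. At the midpoint $z$ of a grid edge $[x,y]$, put $q_z=\frac12(U_{zx}q_x+U_{zy}q_y)$. On each half edge, the covariant difference is exactly halved. On a new transverse edge of length $r$, it is at most the mean of the differences on the two adjacent parallel edges, plus loop errors $\prec gr$.

The maximal difference per unit length thus grows by $\prec g$ in each of the $4\log_2L_0$ steps. At the end $|q_x-U_eq_y|\prec g$ on all links, and so $1-|q_x|\prec gL_0\ll1$. Use $(q_x/|q_x|)^{-1}$ as the gauge transformation, and the identity on the negligible event where this fails. The bound on $\mathcal U$ follows from $B_e\prec1$. ∎

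## 5. The Asymmetric Vacuum

The height of the potential barrier per site, of order $\varepsilon^2v^2$, may tend to zero. Lemma 1 therefore does not locate the Higgs field, and a separate argument is needed.

**Proposition 5.** *After a further constant $SU(2)$ rotation, $|\Phi_x-v\mathbf n|\prec v^{4/5}$ throughout $\Lambda$.*

*Proof.* Let $G=(-\Delta+\varepsilon^2)^{-1}$. Its kernel decays exponentially on the scale $1/\varepsilon$, and
$$G(0)\lesssim1,\quad|G|_2\prec1,\quad|\nabla G|_2\lesssim1,\quad|G|_1=\varepsilon^{-2},\quad|\nabla G|_1\lesssim\varepsilon^{-1},\quad|\nabla^2G|_1\prec1.\tag{3}$$
By the random walk expansion, the kernel of $G_{\mathcal U}=(D^*D+\varepsilon^2)^{-1}$ is bounded in norm by that of $G$.

**1.- Removing the noise.** This step and the next follow the subtraction and maximum principle methods of stochastic quantization [13]. Put $N=D^*D\Phi+V'(\Phi)$. If $h$ depends only on the gauge fields, integration by parts in $\Phi$ and Hölder's inequality give
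$$\|(h,N)\|_{2k}^2\le(2k-1)\,\Big\||Dh|_2^2+3\lambda\sum_x|\Phi_x|^2|h_x|^2\Big\|_k.\tag{4}$$
Lemma 1 gives $\lambda|\Phi|^2\prec1$. Taking for $h$ a column of $G_{\mathcal U}$ shows that $\zeta=G_{\mathcal U}N$ satisfies $|\zeta_x|\prec1$. The field $\Psi=\Phi-\zeta$ obeys
$$D^*D\Psi=-V'(\Phi)+\varepsilon^2\zeta.\tag{5}$$

**2.- Upper bound on the length.** Let $t=(|\Psi|-v)_+$ and $\hat\Psi=\Psi/|\Psi|$. We have $(\hat\Psi,D^*D\Psi)\ge-\Delta|\Psi|$ pointwise. Translation invariance and monotonicity give $\langle t^k(-\Delta|\Psi|)\rangle\ge0$. Therefore
$$\langle t^k(\hat\Psi,V'(\Phi))\rangle\le\varepsilon^2\langle t^k|\zeta|\rangle .$$
If $t>0$ and $t\ge2|\zeta|$, then $(\hat\Psi,V'(\Phi))\ge\lambda v^2t$. If $0<t<2|\zeta|$, then $|V'(\Phi)|\lesssim\varepsilon^2(1+|\zeta|)^3$. It follows that
$$\langle t^{k+1}\rangle\lesssim\langle t^k|\zeta|\rangle+\langle(1+|\zeta|)^{k+3}\rangle,$$
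so $t\prec1$. Consequently $(|\Phi|-v)_+\prec1$ and $|D^*D\Psi|\prec\varepsilon^2v$.

**3.- Gradient bound.** In the gauge of Lemma 4, write $D=\nabla+a$, with $a\prec g$ in $\Lambda$. Then
$$\Psi=G\big[\varepsilon^2\Psi+D^*D\Psi-\nabla^*(a\Psi)-a^*D\Psi\big].\tag{6}$$
Near the origin, the contribution from outside $\Lambda$ is negligible. Suppose that $|D\Psi|\prec M$ on all links. Differentiating (6) and using (3) gives $|D\Psi|\prec\varepsilon v+M/v$ at the origin. By gauge and translation invariance this holds on all links. Starting from $M=v$, finitely many iterations give
$$|D\Psi|\prec\varepsilon v .$$

**4.- Oscillation.** If $v\ge\varepsilon^{-2}$, apply Lemma 3 to $\Phi$ with $b=1$. Covariant differences along straight segments of length at most $L_0$ are then $\prec\sqrt{L_0}\lesssim R^{3/2}v^{1/4}$.

If $v<\varepsilon^{-2}$, let $r=\lceil\varepsilon^{-1/3}\rceil$. Let $O_x$ be the average of $\Phi$ over a cube of $r^3$ sites with corner $x$ in its time slice, transported to $x$ along fixed shortest paths. Steps 1 and 3 give
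$$|O_x-\Phi_x|\prec1+r\varepsilon v\lesssim v^{2/3}.$$
In the gauge of Lemma 4, the covariant time increment of $O$ equals the plain average of $D\Psi+D\zeta$, up to an error $\prec grv\lesssim\varepsilon^{2/3}$.

Each component of the average of $D\zeta$ is $(h,N)$ with $h=G_{\mathcal U}D^*j$. Here $j$ depends only on $U$, and $|j|_2=r^{-3/2}\le\varepsilon^{1/2}$. We have $|Dh|_2^2+\varepsilon^2|h|_2^2\le|j|_2^2$, and $h$ is negligible outside $\Lambda$. By (4) and Step 2, this average is $\prec\varepsilon^{1/2}$.

Lemma 3 now applies to $O$ with $b=\varepsilon^{1/2}+\varepsilon v$, and $b\sqrt{L_0}\lesssim R^{3/2}v^{3/4}$.

In either case, join $x$ to the origin by four segments. Removing the parallel transport costs $\prec gL_0v\approx R^3$. Hence
$$|\Phi_x-\Phi_0|\prec v^{4/5}\qquad(x\in\Lambda).\tag{7}$$

**5.- The value of the length.** Evaluate (6) at the origin, and insert (5) and (7). The two terms containing $a$ are $\prec1$, and we obtain $|V'(\Phi_0)|\prec\varepsilon^2v^{4/5}$. On the event $|\Phi_0|\ge v/8$, this implies $\big||\Phi_0|-v\big|\prec v^{4/5}$.

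It remains to exclude the symmetric stationary point. In the gauge of Lemma 4, let $h_x=\frac v2\chi(x/L_0)\mathbf n$, where $0\le\chi\le1$ is a fixed nonzero smooth bump and $h$ is supported in $\Lambda$. Put
$$\delta=\tfrac12\big[S(\Phi+h)+S(\Phi-h)\big]-S(\Phi).$$
Since $h$ does not depend on $\Phi$, convexity of the exponential and a shift of variables give $\langle e^{-\delta}\rangle\le1$. Explicitly,
$$\delta=\tfrac12|Dh|_2^2+\lambda\sum_x\Big[\tfrac12(|\Phi|^2-v^2)|h|^2+(\Phi,h)^2+\tfrac14|h|^4\Big].$$
If $|\Phi|\le v/4$ on $\Lambda$, the second term is at most $-\frac13\lambda v^2|h|_2^2\approx-\varepsilon^2v^2L_0^4$. The first is $\prec(L_0^{-2}+g^2)v^2L_0^4$, which is smaller by a power of $v$.

Thus, outside a negligible event, $|\Phi_0|<v/8$ forces $\delta\le-v$. This has probability at most $e^{-v}$. Finally, rotate $\Phi_0$ to the direction $\mathbf n$. ∎

## 6. The Gauge Fixed Lagrangian

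Inside $\Lambda$ write
$$U_e=e^{-igW_e^a\sigma_a/2},\qquad\Phi=v\mathbf n+\phi,\qquad\phi=(H+i\pi^a\sigma_a)\mathbf n .$$
Collect the 20 real components per site in $\varphi=(W,B,H,\pi)$, and let $\mathcal O=\{|\varphi|_\infty<K\}$. We have shown that $|\varphi|_\infty\prec v^{4/5}\ll K$ in some gauge.

### 6.1 The Faddeev–Popov formula

We use the 't Hooft gauge function $\mathcal G=d^*W+m_W\pi$ [14], where $d^*$ involves only links inside $\Lambda$. Let $M(\varphi)$ be its derivative with respect to $\alpha$ under the transformation $e^{ig\alpha^a\sigma_a/2}$. Then
$$M=M_0+d^*b+\varepsilon b',\qquad M_0=d^*d+m_W^2,$$
where $b$ and $b'$ are local power series in $g\varphi$ without constant term. By the method of images, $M_0^{-1}$ obeys the estimates (3), up to constants. In particular, $M$ is invertible on $\mathcal O$.

**Lemma 6.** *For a suitable constant, the measure*
$$\tilde\nu=\mathrm{const}\cdot\mathbf 1_{\mathcal O}\,e^{-|\mathcal G|_2^2/2}\,|\det M|\;\nu$$
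*gives $SU(2)$ invariant observables the expectation $\langle Fn\rangle$, where $0\le n\le1$ and $\langle1-n\rangle$ is negligible. The set $\mathcal O\setminus\frac12\mathcal O$ has negligible $\tilde\nu$ measure.*

*Proof.* Let $\omega$ be white noise on $\Lambda$. By gauge invariance and the area formula, $\tilde\nu$ is obtained by sampling a configuration and $\omega$, and counting the gauge copies in $\mathcal O$ with $\mathcal G=\omega$. We show that there is never more than one copy, and that outside a negligible event there is one in $\frac12\mathcal O$.

For $u=e^{i\theta^a\sigma_a/2}$, put $|\theta|_*=|\theta|_\infty+\varepsilon^{-1}|d\theta|_\infty$. If $\varphi\in\mathcal O$ and $|\theta|_*\lesssim\tau$, then
$$gW^u=gW+d\theta+E_1(\theta),\qquad g\pi^u=g\pi+m_W\theta+E_2(\theta).$$
The maps $E_i$ vanish at $0$ and have Lipschitz constants $O(\varepsilon\tau)$ from $|\cdot|_*$ to $|\cdot|_\infty$. For $E_1$, this holds because $gW^u_e$ is an analytic function of $(gW_e,\theta_x,(d\theta)_e)$ that vanishes when its first and last arguments do. For $E_2$, it follows from $g|\phi|\lesssim\varepsilon\tau$ and $gv\approx\varepsilon$.

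The equation $\mathcal G(\varphi^u)=\omega$ reads
$$\theta=gM_0^{-1}\big(\omega-\mathcal G(\varphi)\big)-M_0^{-1}(d^*E_1+m_WE_2).\tag{8}$$
By (3), the last term has Lipschitz constant $\prec\tau$ in $|\cdot|_*$, so it is a contraction.

In the gauge of Proposition 5, the first term has norm $\prec v^{-1/5}$. For its $\omega$ part, use the $\ell^2$ bounds in (3). There is therefore a solution, and $|\varphi^u|_\infty\prec v^{4/5}$.

If two copies lie in $\mathcal O$, their Higgs fields force $|u_x-1|\lesssim\tau$, and their links force $|u_x-u_y|\lesssim\varepsilon\tau$. Hence $|\theta|_*\lesssim\tau$. If they have the same $\mathcal G$, the first term of (8) vanishes, so $\theta=0$. ∎

From now on we work with $\tilde\nu$. Given the variables outside $\Lambda$, its density on $\mathcal O$ is proportional to $e^{-\mathcal S}$, where
$$\mathcal S=S+\tfrac12|d^*B|_2^2+\tfrac12|\mathcal G|_2^2-\log|\det M|-\sum_e\log(\text{Haar density}).$$
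Lemma 2 still applies, because $B$ is $SU(2)$ invariant.

### 6.2 The propagator

Let $V^{1,2}=W^{1,2}$ and $V^3=c_wW^3-s_wB$. The quadratic part of the first three terms of $\mathcal S$, extended to the whole lattice, is $\frac12(\varphi,Q\varphi)$ with
$$(\varphi,Q\varphi)=|dW|_2^2+|dB|_2^2+|d^*B|_2^2+|\mathcal G|_2^2+\sum_a|d\pi^a-m_aV^a|_2^2+|\nabla H|_2^2+m_H^2|H|_2^2 .\tag{9}$$
Let $\Pi$ project on the $B$ components, and put $C=(Q+\ell^{-2}\Pi)^{-1}$.

**Lemma 7.** *The kernel of $C$ is negligible beyond distance $R^{5/2}/\varepsilon$, and*
$$|\nabla^jC|_1\prec R^6\varepsilon^{j-2}\quad(j=0,1,2),\qquad|C|_2+|\nabla C|_2\prec1 .$$
*Entries between different components satisfy $|C_{\beta\gamma}|_\infty\prec\varepsilon$.*

*Proof.* Work at momentum $p$. Let $\varphi'$ be $\varphi$ with $B$ set to zero, and let $E=(\varphi,(Q+\ell^{-2}\Pi)\varphi)$. At $B=0$ the mixed terms in (9) cancel. Hence
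$$(p^2+\varepsilon^2)|\varphi'|^2\lesssim E+\varepsilon^2|B|^2,\qquad(p^2+\ell^{-2})|B|^2\lesssim E .$$
These give $|C(p)|\lesssim(p^2+\ell^{-2})^{-1}$, also for $\ell=\infty$, and the $\ell^2$ bounds follow.

Since $|\partial_pQ|\lesssim|p|+\varepsilon$, we have $|\partial_p^kC|\lesssim R^k(|p|+\ell^{-1})^{-2-k}$. The dyadic piece of $\nabla^jC$ at momentum $q\ge\ell^{-1}$ is therefore $\lesssim q^{2+j}(1+q|x|/R)^{-N}$ for every $N$. Summing gives the decay and the $\ell^1$ bounds.

Finally, $C$ differs from the diagonal operator $(-\Delta+\ell^{-2})^{-1}$ by a symbol of order $(\varepsilon|p|+\varepsilon^2)(p^2+\ell^{-2})^{-2}$. Its integral is $\prec\varepsilon$. ∎

### 6.3 The interaction terms

Define the *size* of a polynomial in $\varphi$ by
$$[P]=\sum|\text{coefficient}|\,K^{\text{degree}} .$$
This bounds $|P|$ on $\mathcal O$, and $\sum_j[\partial_jP]\le[P]\deg P/K$. A polynomial measured in this way is called *plain*.

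A *marked* term is a product $PT_w$ with
$$T_w=\sum_yw(y)\,\varphi_\beta(y+a)\,\nabla_\mu\varphi_\gamma(y+b),\qquad\beta\ne\gamma,$$
where $a,b$ are bounded shifts. We assign it the size
$$[P]\,K^2\big(\varepsilon|w|_1+|w|_2\big).$$
On $\mathcal O$, a marked term is bounded by a constant times its size divided by $\varepsilon$. Sizes of sums are added.

Throughout, we truncate power series at a sufficiently high fixed degree, and kernels at distance $R^{5/2}/\varepsilon$. The errors are smaller than any prescribed power of $1/v$.

**Lemma 8.** *For $h$ supported well inside $\Lambda$, write $\partial_h\mathcal S=(h,Q\varphi)+I(h)$. Then $I(h)$ is a sum of plain and marked terms of total size $\lesssim\tau K(\varepsilon^2|h|_1+\varepsilon|h|_2)$.*

*Proof.* There are two cubic vertices of order $g$. One is the three-$W$ vertex, of the form $g(dW,[W,W])$. The other is $(\phi_x,A_e\phi_y)$, where $A_e$ is the antisymmetric generator of $\mathcal U_e$.

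Their derivatives with respect to any one variable are local quadratic expressions that vanish on constant fields. By antisymmetry, they contain only products of different components. Telescoping writes their contribution as boundedly many terms $T_w$, with $w$ a multiple of $g$ times a component of $h$. Since $gK^2\approx\varepsilon\tau K$, these have the required size.

Every other vertex of $S$ of degree $n\ge3$ has coefficient at most $C^n\varepsilon^2v^{2-n}$, by (1). Together they give a plain term of size $\lesssim\varepsilon^2\tau K|h|_1$. The Haar density contributes $\lesssim g^2K|h|_1$, which is smaller.

For the determinant, put $M_1=M-M_0$ and expand
$$\partial_j\log|\det M|=\sum_{n\ge0}(-1)^n\operatorname{Tr}\big[\partial_jM_1\,M_0^{-1}(M_1M_0^{-1})^n\big].$$
The $n$-th term is a closed chain of $n+1$ kernels $M_0^{-1}d^*$ or $\varepsilon M_0^{-1}$. These have $\ell^1$ norms $O(1/\varepsilon)$ and $\ell^2$ norms $O(1)$. The local factor at $j$ has size $O(g)$, and the other local factors have size $O(\varepsilon\tau)$.

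For $n\ge1$, use the $\ell^2$ bound twice and the $\ell^1$ bound otherwise. This gives size $\lesssim g\varepsilon(C\tau)^n$. For $n=0$, the constant part of $\partial_jb$ is traceless in the isospin index and drops out, leaving size $\lesssim g^2K+g\varepsilon$. The total is $\lesssim g\varepsilon\lesssim\varepsilon^2\tau K$. ∎

## 7. Proof of Theorem 1

We integrate by parts repeatedly and control the remainder by the bounds of Section 5. This strategy was used for the plane rotator in [15], and the last step is Stein's characterization of the Gaussian law. The additional point here is always to integrate by parts the *differentiated* field of a marked term. Each vertex then costs essentially $g/\varepsilon$ instead of $g/\varepsilon^2$.

### 7.1 The observable

Let $X$ be a real linear combination of smeared physical fields. Summing by parts in $\mathcal F$ makes it a combination of $\mathcal V^a$, $\mathcal H$ and $B$. The weights $w$ are supported in $|x|\lesssim1/\varepsilon$ and satisfy $|w|\lesssim\varepsilon^3$ and $|\nabla w|\lesssim\varepsilon^4$.

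The linear parts of $\mathcal V^a$ and $\mathcal H$ are $\hat V^a=V^a-d\pi^a/m_a$ and $H$. Thus
$$X=\text{const}+(k_0,\varphi)+X_1,\qquad|k_0|_1\lesssim\varepsilon^{-1},\quad|k_0|_\infty\lesssim\varepsilon^3 .$$
The nonlinear part $X_1$ has three kinds of terms:

- the marked terms $(vm_a)^{-1}\sum w\,(\rho_a\phi,\nabla\phi)$;
- $(vm_a)^{-1}\sum w$ times the nonlinear part of $(\rho_a\Phi_x,(\mathcal U_e-1)\Phi_y)$, which is a local series of size $\lesssim\varepsilon K^2$;
- the term $(2v)^{-1}\sum w|\phi|^2$.

Hence $X_1$ has size $\lesssim\tau K/\varepsilon$. Summing by parts wherever $\nabla$ acts on $\phi$ after differentiation, we also get
$$|\partial_hX_1|\lesssim\tau\big(\varepsilon^3|h|_1+\varepsilon^2|\nabla h|_1\big)\qquad\text{on }\mathcal O.\tag{10}$$

### 7.2 One integration by parts

Define $\mathcal D(P,h)=P\,\partial_h\mathcal S-\partial_hP$. Insert a smooth cut-off equal to 1 on $\frac12\mathcal O$. By Lemma 6, for $F$ any power of $X-\text{const}$,
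$$\langle\mathcal D(P,h)F\rangle=\langle P\,\partial_hF\rangle+\text{negligible}.\tag{11}$$
The definition of $C$ gives the identity
$$\boxed{P\,(k,\varphi)=\mathcal D(P,Ck)+\partial_{Ck}P-P\,I(Ck)+P\,r(k)}\tag{12}$$
where $r(k)=\ell^{-2}(Ck,\Pi\varphi)$.

We need three choices of $k$: the vector $k_0$, a single variable, and a single difference $\nabla_\mu\varphi_\gamma(y)$. Give them the weights $\Omega=\varepsilon^{-1}$, $1$ and $\varepsilon$, respectively. In each case,
$$\text{size of }I(Ck)\prec R^6\tau K\,\Omega,\qquad|\partial_{Ck}X|\prec R^6\varepsilon\,\Omega,\qquad r(k)\prec\varepsilon\,\Omega/R.\tag{13}$$
The first two bounds follow from Lemmas 7 and 8 and from (10). For the third, Lemma 2 bounds $r$ for a single variable by
$$\ell^{-2}\Big(\int\frac{d^4p}{p^2(p^2+\ell^{-2})^2}\Big)^{1/2}\lesssim\ell^{-1}.$$
For a difference, the same computation gives $r\prec\ell^{-2}$. For $k_0$, use $|k_0|_1\lesssim1/\varepsilon$.

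### 7.3 The iteration

First apply (12) to $(k_0,\varphi)$ with $P=1$. The remainder is $\prec1/R$, and (10) gives
$$\partial_{Ck_0}X=(k_0,Ck_0)+\text{a term}\prec R^6\tau .$$
We are left with $X_1-I(Ck_0)$, whose size is $\prec R^6\tau K/\varepsilon$. Treat each of its terms, of size $s$ say, as follows.

**1.- Plain monomials.** Apply (12) to any one factor. The contraction $\partial_{Ck}P$ is plain, has degree lower by two, and has size $\lesssim s/K^2$.

**2.- Marked terms $PT_w$.** For each $y$, apply (12) to the differentiated factor, with $P\varphi_\beta(y+a)$ in place of $P$.

The contractions with $P$ have total size $\prec[P]\,|w|_2$, by the Cauchy–Schwarz inequality in $y$ and $|\nabla C|_2\prec1$. The contraction with $\varphi_\beta(y+a)$ has size $\prec[P]\,\varepsilon|w|_1$, because $\beta\ne\gamma$. Both are plain, have degree lower by two, and have size $\prec s/K^2$.

In both cases, the sum of $\Omega$ times the sizes of the prefactors in (12) is at most $s/K$. By (13):

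- the new interaction terms are plain or marked, with total size $\prec R^6\tau s$;
- the new terms $\mathcal D(P,h)$ contribute $\prec R^6\varepsilon s/K$ to $\sum P\,\partial_hX$;
- the new remainders are $\prec\varepsilon s/(KR)$.

Repeat the procedure on all nonconstant terms, and stop when a term has passed through $N$ interaction steps. Contractions lower the degree and interactions raise it by a bounded amount, so the number of generations is bounded. All sites stay within $O(R^{5/2}/\varepsilon)$ of the origin, well inside $\Lambda$.

Since $R^6\tau=v^{-7/100}$, each generation has total size $\prec R^6\tau K/\varepsilon$. The stopped terms are $\prec K\varepsilon^{-2}(R^6\tau)^N$, which is below $1/R$ for a large fixed $N$. Using $R^{12}\tau=v^{-1/25}\le1/R$, we obtain a deterministic constant $c$ such that
$$X-c=\sum_i\mathcal D(P_i,h_i)+\mathcal E,\qquad\mathcal E\prec1/R,$$
$$\Gamma\equiv\sum_iP_i\,\partial_{h_i}X=(k_0,Ck_0)+\text{a term}\prec1/R.\tag{14}$$

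### 7.4 The limit

By the momentum bound in Lemma 7,
$$\big|(k_0,Q^{-1}k_0)-(k_0,Ck_0)\big|\lesssim\frac{|k_0|_1^2}{\ell^2}\int\frac{d^4p}{p^2(p^2+\ell^{-2})}\prec R^{-2}.$$
Put $\hat A=(B+s_w\hat V^3)/c_w$. Then (9) becomes
$$\sum_a\big(|d\hat V^a|_2^2+m_a^2|\hat V^a|_2^2\big)+|d\hat A|_2^2+|\nabla H|_2^2+m_H^2|H|_2^2+|d^*B|_2^2+|\mathcal G|_2^2 .$$
At each $p\ne0$, the variables $\hat V^a$, $H$, $d^*B$, $\mathcal G$ and the transverse part of $\hat A$ form a coordinate system. The linear form $(k_0,\varphi)$ involves only $\hat V^a$, $H$ and $d\hat A$.

Therefore $(k_0,Q^{-1}k_0)$ is a sum of lattice Proca, scalar and Maxwell variances. After rescaling $p\to\varepsilon p$, dominated convergence shows that it tends to the variance $\sigma^2$ prescribed by Theorem 1.

Let $Y=X-c$. By (11) and (14), for $n\ge0$,
$$\langle Y^{n+1}\rangle=n\langle\Gamma Y^{n-1}\rangle+\langle\mathcal EY^n\rangle+o(1).$$
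Hölder's inequality first shows that all even moments are bounded. It then gives $\langle Y\rangle\to0$ and $\langle Y^{n+1}\rangle-n\sigma^2\langle Y^{n-1}\rangle\to0$. So the moments of $Y$ converge to those of a centered Gaussian with variance $\sigma^2$.

By Lemma 6 the same holds under $\nu$. There $\langle X\rangle=0$, so $c\to0$. Polarization gives all joint moments. ∎

## 8. Upper Bound on the Gauge Coupling

We now prove Theorem 2. Here $v\le1$ and, for small $g$, also $\lambda\le1$. Let $w^2=\langle(\Phi_x,\mathcal U_e\Phi_y)\rangle$, which is the same for all links.

**1.- The current.** The derivative of $S+\frac12|d^*B|_2^2$ with respect to $B$ in a direction $k$ is
$$N(k)=(k,-\Delta B)+\tfrac12g'(k,J^3).$$
Integration by parts gives $\langle N(k)^2\rangle=|\nabla k|_2^2+\frac14g'^2w^2|k|_2^2$. Lemma 2 gives $\|(k,\Delta B)\|_2\lesssim|\nabla k|_2$. Hence
$$\big|\,\|(k,J^3)\|_2-w|k|_2\,\big|\lesssim|\nabla k|_2/g' .$$
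Take $k=\varepsilon^3f(\varepsilon x)$ and divide by $vm_Z$. Since $g'v=2\varepsilon s_wM_Z$, this is the asserted formula.

**2.- The lower bound on $w$.** Given all other variables, $\Phi_x$ has density proportional to
$$\exp\big[(b_x,\Phi)-4|\Phi|^2-V(\Phi)\big],\qquad b_x=\sum_{y\sim x}\mathcal U_{xy}\Phi_y .$$
Let $F(|b_x|)$ be the conditional mean of $(b_x,\Phi_x)$, so that $8w^2=\langle F(|b_x|)\rangle$. The logarithm of the normalizing integral is even and strictly convex in $b_x$. Thus $F$ is nonnegative and increasing. By compactness, $F(t)$ has a positive lower bound for each $t>0$, uniformly in $\lambda,v\in[0,1]$.

Integration by parts also gives
$$4\langle|(D\Phi)_e|^2\rangle+\lambda\langle|\Phi|^2(|\Phi|^2-v^2)\rangle=4 .$$
Therefore $\langle|(D\Phi)_e|^2\rangle\le2$ and $\langle|\Phi|^2\rangle\le w^2+1$.

We may assume $w\le1$. For a fixed neighbour $y$ of $x$, $|b_y|$ is then bounded by an absolute constant with probability at least $3/4$. On that event, the conditional density of $\Phi_y$ is bounded. Hence $\Pr(|b_x|\le t_0)\le\frac14+Ct_0^4\le\frac12$ for a small absolute $t_0$, and $w^2\ge F(t_0)/16$. ∎
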